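\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Mdim}{Mdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Exact Data Processing Inequalities\\ for Mutual Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Case and Lutz proved that computable Lipschitz functions do not increase the mutual dimensions $\mdim$ and $\Mdim$. We replace this \emph{data processing inequality} by an identity that has no hypotheses. For arbitrary points $x$ and $z$ in Euclidean spaces and every $d\ge0$, our main theorem gives the maximum of $\mdim(z:y)$ over all $y\in\R^t$ with $\mdim(x:y)\le d$, and it does the same for $\Mdim$. It follows that an arbitrary function $f$ satisfies the data processing inequality if and only if the upper conditional dimension $\Dim(f(x)\,|\,x)$ is $0$ for every $x$. We also give a geometric form of this criterion. A Borel function satisfies the inequality for $\mdim$ (respectively, $\Mdim$) relative to some oracle if and only if it does not increase the Hausdorff (respectively, packing) dimension of any set. The oracle cannot be omitted, even for computable functions.
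\end{abstract}

\section{Introduction}

Case and Lutz \cite{CL} introduced the \emph{lower} and \emph{upper mutual dimensions} $\mdim(x:y)$ and $\Mdim(x:y)$ to measure how much algorithmic information two points in Euclidean spaces have in common per bit of precision. Their main theorem is the \emph{data processing inequality}: if $f:\R^n\to\R^k$ is computable and Lipschitz, then
\begin{equation}\label{dpi}
\mdim(f(x):y)\le \mdim(x:y),\qquad \Mdim(f(x):y)\le \Mdim(x:y)
\end{equation}
for all $x\in\R^n$ and $y\in\R^t$. They also showed that space-filling curves violate (\ref{dpi}), and that computable H\"older functions with exponent $\alpha$ satisfy it up to a factor $1/\alpha$. Case \cite{Case} later proved the corresponding inequalities for sequences, under Turing reductions with computably bounded use. (See \cite{LM} for a survey.) All these theorems give sufficient conditions, each of which limits the precision to which the input is read. To our knowledge no converse has been proved.

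In this paper we determine exactly what can happen. Let $x$ and $z$ be any two points, thought of as an input and an output. We ask how large $\mdim(z:y)$ can be, given that $\mdim(x:y)\le d$. Questions of this shape are studied in Shannon information theory under the headings of strong data processing and the privacy funnel \cite{PW,MSFM}. Our answer uses the conditional complexity $K_{r,s}(z\,|\,x)$ of J.~Lutz and N.~Lutz \cite{LL}, which is the number of bits needed to specify $z$ at precision $r$ when $x$ is known at precision $s$. The main theorem (Theorem \ref{main}) says that, for every $d>0$ and with $y$ ranging over $\R^t$,
\begin{align}
\max_{\mdim(x:y)\le d}\mdim(z:y)&=\min\Big\{t,\ \dim(z),\ \limsup_{s\to\infty}\min_{1\le r\le s}\frac{ds+K_{r,s}(z\,|\,x)}{r}\Big\},\label{intro1}\\
\max_{\Mdim(x:y)\le d}\Mdim(z:y)&=\limsup_{r\to\infty}\min\Big\{t,\ \frac{K_r(z)}{r},\ \min_{s\ge r}\frac{ds+K_{r,s}(z\,|\,x)}{r}\Big\}.\label{intro2}
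\end{align}
The values at $d=0$ are the limits as $d\searrow0$. These identities leave nothing out: when $y$ has enough coordinates, every pair $(\mdim(x:y),\mdim(z:y))$ that is consistent with (\ref{intro1}) and its mirror image occurs, and similarly for $\Mdim$ (Theorem \ref{range}).

The difficulty lies in producing a point $y$ that attains the bound. For finite strings the choice $y=z$ already yields a converse to the data processing inequality, since $I(z:z)\le I(x:z)$ forces $K(z\,|\,x)$ to be small. For dimensions this choice fails, because $\Mdim(x:z)$ can equal $\Dim(z)$ when $x$ agrees with $z$ only on widely separated blocks of digits. We need a point that is correlated with $z$, and as little as possible with $x$, at all precisions at once. Section 3 builds it by chaining the short fingerprints of Muchnik \cite{Muchnik}, which are the algorithmic counterpart of Slepian--Wolf codes. Section 4 then proves the main theorem.

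In section 5 we find the best constant in the linear inequalities. In particular, an arbitrary function $f$ satisfies (\ref{dpi}) for all $x$ and $y$ if and only if
\begin{equation}\label{criterion}
\Dim(f(x)\,|\,x)=0\quad\text{for all }x.
\end{equation}

One would like to express (\ref{criterion}) without mentioning algorithms. Section 6 does this as far as it can be done. For every Borel function $f$ and every $c\ge1$, the inequality $\mdim(f(x):y)\le c\,\mdim(x:y)$ holds for all $x$ and $y$ relative to some oracle if and only if
\[
\dim_H f(E)\le c\,\dim_H E\quad\text{for all }E\subseteq\R^n.
\]
The same is true of $\Mdim$ and the packing dimension $\dim_P$. This is similar in spirit to the point-to-set principle \cite{LL} and to the theorem of Pauly, Westrick, and Yu \cite{PWY} that characterizes Luzin's property (N) by the reflection of randomness. We show that the oracle is needed even when $f$ is computable and locally Lipschitz outside a single point.

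Section 7 gives applications. One improves the two-sided H\"older inequality of \cite{CL}. Another carries over to mutual dimension the bound on dimension distortion by Sobolev functions due to Gehring and V\"ais\"al\"a \cite{GV} and Kaufman \cite{Kaufman}.

\section{Preliminaries}

Throughout, $n,k,t$ are positive integers, and $x\in\R^n$, $z\in\R^k$, $y\in\R^t$. Logarithms are binary, and inside $O(\cdot)$ we write $\log r$ for $\log(r+2)$. Asymptotic terms may depend on the points under discussion.

We write $K$ for prefix Kolmogorov complexity and $I(a:b)=K(b)-K(b\,|\,a)$. We use the standard chain rule
\[
K(a,b\,|\,w)=K(a\,|\,w)+K(b\,|\,a,w)+O(\log|a|),
\]
whose constant is independent of the strings $a,b,w$, and the resulting symmetry of $I$ up to logarithmic terms \cite{LV}.

Let $B_r(x)$ be the set of rational points at distance less than $2^{-r}$ from $x$. Following \cite{CL,LL}, put
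\begin{gather*}
K_r(z)=\min_{p\in B_r(z)}K(p),\qquad K_{r,s}(z\,|\,x)=\max_{q\in B_s(x)}\ \min_{p\in B_r(z)}K(p\,|\,q),\\
I_r(x:y)=\min\{I(p:q)\mid p\in B_r(x),\ q\in B_r(y)\}.
\end{gather*}
Then $\dim(z)$ and $\Dim(z)$ are the limits inferior and superior of $K_r(z)/r$, and $\mdim(x:y)$ and $\Mdim(x:y)$ are those of $I_r(x:y)/r$. The limit superior of $K_{r,r}(z\,|\,x)/r$ is $\Dim(z\,|\,x)$. By definition $K_{r,s}(z\,|\,x)$ is nondecreasing in $r$, nonincreasing in $s$, and at most $K_r(z)+O(1)$.

An \emph{$r$-cube} is a product of intervals of the form $[i2^{-r},(i+1)2^{-r})$, where $r\in\N$ and $i\in\Z$. We call $r$ its \emph{level} and write $|Q|=2^{-r}$ for the side of an $r$-cube $Q$. We denote by $x[r]$ the $r$-cube containing $x$, encoded together with $r$ as a string of length $O(r+1)$. By \cite[Appendix A.1]{LS},
\begin{equation}\label{cubes}
K_r(z)=K(z[r])+O(\log r),\quad K_{r,s}(z\,|\,x)=K(z[r]\,|\,x[s])+O(\log(r+s)).
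\end{equation}
Hence $K_s(x)\le ns+O(\log s)$ and, for $s\le s'$,
\begin{equation}\label{lip}
K_{r,s}(z\,|\,x)\le K_{r,s'}(z\,|\,x)+n(s'-s)+O(\log(r+s')).
\end{equation}
By \cite[Theorem 4.10]{CL}, \cite[Lemma 8]{LL}, and (\ref{cubes}),
\begin{equation}\label{Ir}
I_r(x:y)=I(x[r]:y[r])+o(r)\le\min\{K_r(x),K_r(y)\}+o(r).
\end{equation}
(Theorem numbers refer to the arXiv versions.)

These facts, and all results of sections 3--5, hold relative to any oracle $A\subseteq\N$, which we indicate by a superscript. The \emph{point-to-set principle} \cite{LL} states that every nonempty set $E\subseteq\R^n$ satisfies
\begin{equation}\label{pts}
\dim_H E=\min_A\sup_{x\in E}\dim^A(x),\qquad \dim_P E=\min_A\sup_{x\in E}\Dim^A(x).
\end{equation}

\section{Fingerprints in Euclidean Space}

A fingerprint of a string $a$ is a short string that is easy to obtain from $a$ and hard to obtain from anything that does not nearly determine $a$. The following lemma is a variant of Muchnik's theorem with polynomially many conditions \cite{Muchnik,MRS}. We include its proof, which is Muchnik's random graph argument, because we need this particular form.

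\begin{lemma}[fingerprint lemma]\label{finger}
There is a constant $C$ with the following property. If $N\ge3$, $\ell\le N$, $a$ is a string of length at most $N$, and $b_1,\ldots,b_N$ are any strings, then there is a string $v\in\{0,1\}^\ell$ such that $K(v\,|\,a)\le C\log N$ and, for every $i$,
\[
K(v\,|\,b_i)\ge\min\{\ell,K(a\,|\,b_i)\}-C\log N.
\]
\end{lemma}

\begin{proof}
Let $X$ be the set of strings of length at most $N$, and let $h=3N$. Given $F:X\times\{1,\ldots,Nh\}\to\{0,1\}^\ell$, call $a'\in X$ \emph{heavy} for $T\subseteq\{0,1\}^\ell$ if $F(a',j)\in T$ for at least $h$ values of $j$. We claim that, for some $F$, every $T$ with $1\le|T|\le2^\ell/(8N)$ has fewer than $|T|$ heavy strings.

If $F$ is uniformly random, then a given string is heavy for a given such $T$ with probability at most $\binom{Nh}{h}(8N)^{-h}\le(e/8)^h\le2^{-h}$, independently for different strings. Summing over the size $m$ of $T$, the choice of $T$, and the choice of $m$ strings, the probability of failure is at most $\sum_{m\ge1}(2^\ell2^{N+1}2^{-3N})^m<1$. This proves the claim. Let $F$ be the first such function, which can be computed from $N$ and $\ell$.

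For a large constant $C_0$, let
\[
\kappa_i=\min\{\ell,K(a\,|\,b_i)\}-\lceil C_0\log N\rceil,\qquad T_i=\{v\in\{0,1\}^\ell\mid K(v\,|\,b_i)<\kappa_i\}.
\]
Then $|T_i|<2^{\kappa_i}\le2^\ell/(8N)$. If $T_i\neq\emptyset$, then $1\le\kappa_i\le N$, and the fewer than $2^{\kappa_i}$ heavy strings for $T_i$ can be enumerated from $b_i,N,\ell,\kappa_i$. Each therefore has complexity at most $\kappa_i+O(\log N)$ given $b_i$, with a constant independent of $C_0$. So if $C_0$ is large enough, $a$ is not heavy for any $T_i$. Fewer than $Nh$ indices $j$ then satisfy $F(a,j)\in\bigcup_iT_i$. For any other $j$, the string $v=F(a,j)$ is as required.
\end{proof}

We now assemble fingerprints into a point. In the next lemma, $L(u)$ is the number of fingerprint bits stored in the first $u$ digits of the coordinates of $y$, and $\sigma(u)$ is the precision of $z$ from which these bits are taken.

\begin{lemma}[Euclidean fingerprint lemma]\label{hash}
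Let $L:\N\to[0,\infty)$ satisfy $L(0)=0$ and $0\le L(u+1)-L(u)\le t$. Let $\sigma:\N\to\N$ be nondecreasing with $u\le\sigma(u)\le u^2$. For all $x$ and $z$ there is a point $y\in[0,1]^t$ such that
\begin{equation}\label{hashx}
I_s(x:y)\le\max_{0\le u\le s}\big(L(u)-K_{\sigma(u),s}(z\,|\,x)\big)+o(s)
\end{equation}
and, as $r\to\infty$ through fixed points of $\sigma$,
\begin{equation}\label{hashz}
I_r(z:y)\ge\min_{0\le u\le r}\big(K_{\sigma(u)}(z)+L(r)-L(u)\big)-o(r).
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$ let $m_j=\lfloor L(j^2)\rfloor$ and $a_j=z[\sigma(j^2)]$. For $j\ge1$ let $\ell_j=m_j-m_{j-1}$, so that $0\le\ell_j\le t(2j-1)$. We choose strings $v_j\in\{0,1\}^{\ell_j}$ in order, writing $V_j=(v_1,\ldots,v_j)$. Given $V_{j-1}$, apply Lemma \ref{finger} with $N=O(j^4)$ to $a_j$ and the conditions $(x[s],V_{j-1})$ for $0\le s\le j^4$. This gives $v_j$ with $K(v_j\,|\,a_j)=O(\log j)$ and, for all $s\le j^4$,
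\[
K(v_j\,|\,x[s],V_{j-1})\ge\min\{\ell_j,\ K(a_j\,|\,x[s],V_{j-1})\}-O(\log j).
\]
Pad $v_j$ with zeros to length $t(2j-1)$, and use the result as the binary digits in positions $(j-1)^2+1,\ldots,j^2$ of the $t$ coordinates of $y$.

If $j=\lfloor\sqrt s\rfloor$, then each of $y[s]$ and $V_j$ can be computed from the other with $O(\sqrt s\log s)$ further bits. These specify $s$, the lengths $\ell_1,\ldots,\ell_j$, the digits in positions $j^2+1,\ldots,s$, and the choice of expansion for any dyadic coordinate. So we may replace $y[s]$ by $V_j$ in (\ref{Ir}).

Let $\Delta_j(s)=m_j-K(V_j\,|\,x[s])$. If $j\ge1$ and $j^4\ge s$, the chain rule gives
\begin{align*}
K(V_j\,|\,x[s])&\ge K(V_{j-1}\,|\,x[s])+\min\{\ell_j,\ K(a_j\,|\,x[s],V_{j-1})\}-O(\log j)\\
&\ge\min\{K(V_{j-1}\,|\,x[s])+\ell_j,\ K(a_j\,|\,x[s])\}-O(\log j).
\end{align*}
That is,
\[
\Delta_j(s)\le\max\{\Delta_{j-1}(s),\ m_j-K(a_j\,|\,x[s])\}+O(\log j).
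\]
If instead $j=0$ or $j^4<s$, then $\Delta_j(s)\le m_j\le t\sqrt s$. Induction on $j$ now shows that, for all $j$ and $s$,
\begin{equation}\label{deficiency}
\Delta_j(s)\le\max_{0\le i\le j}\big(m_i-K(a_i\,|\,x[s])\big)+t\sqrt s+O((j+1)\log j),
\end{equation}
where we used that the term $i=0$ is at least $-O(1)$.

For (\ref{hashx}), let $j=\lfloor\sqrt s\rfloor$. Since $K(V_j)\le m_j+o(s)$, we have $I_s(x:y)\le\Delta_j(s)+o(s)$. Now apply (\ref{deficiency}) and (\ref{cubes}), noting that $\sigma(i^2)\le s^2$ for $i\le j$.

For (\ref{hashz}), let $\sigma(r)=r$ and $j=\lfloor\sqrt r\rfloor$. For $i\le j$ we have $\sigma(i^2)\le r$, so $K(v_i\,|\,z[r])=O(\log r)$. Hence $K(V_j\,|\,z[r])=o(r)$, and
\[
I_r(z:y)\ge K(V_j)-o(r)\ge m_j-\Delta_j(0)-o(r).
\]
Since $x[0]$ is a fixed string and $m_j\ge L(r)-o(r)$, (\ref{hashz}) follows from (\ref{deficiency}) with $s=0$.
\end{proof}

\section{Exact Data Processing Inequalities}

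\begin{definition}
The \emph{lower} and \emph{upper processing functions} from $x$ to $z$ are given for $d>0$ by
\begin{align*}
\varphi_{x,z}(d)&=\min\Big\{\dim(z),\ \limsup_{s\to\infty}\min_{1\le r\le s}\frac{ds+K_{r,s}(z\,|\,x)}{r}\Big\},\\
\Phi_{x,z}(d)&=\limsup_{r\to\infty}\frac1r\min\Big\{K_r(z),\ \min_{s\ge r}\big(ds+K_{r,s}(z\,|\,x)\big)\Big\}.
\end{align*}
Both are nondecreasing and at most $k$. Their values at $0$ are their limits as $d\searrow0$.
\end{definition}

We can now state our main theorem.

\begin{theorem}[exact data processing inequality]\label{main}
For all $x\in\R^n$, $z\in\R^k$, $t\ge1$, and $d\ge0$,
\begin{align*}
\max\{\mdim(z:y)\mid y\in\R^t,\ \mdim(x:y)\le d\}&=\min\{t,\varphi_{x,z}(d)\},\\
\max\{\Mdim(z:y)\mid y\in\R^t,\ \Mdim(x:y)\le d\}&=\min\{t,\Phi_{x,z}(d)\}.
\end{align*}
Both maxima are attained in $[0,1]^t$.
\end{theorem}

The theorem is the conjunction of Lemmas \ref{upper}, \ref{attainlower}, and \ref{attainupper} below. The upper bounds come from an elementary estimate.

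\begin{observation}\label{basic}
For all points $x,z,y,w$, uniformly in $r\le s$,
\[
I_r(z:w)\le I_s(x:y)+K_{r,s}(z\,|\,x)+K_{r,s}(w\,|\,y)+o(s).
\]
If $w=y$, the term $K_{r,s}(w\,|\,y)$ may be dropped.
\end{observation}

\begin{proof}
For strings, $K(b\,|\,a)\le K(a'\,|\,a)+K(b\,|\,a')+O(1)$, so $I(a':b)\le I(a:b)+K(a'\,|\,a)+O(1)$. By symmetry the same holds in the second argument, up to logarithmic terms. Apply this to $x[s],z[r]$ and then to $y[s],w[r]$, and use (\ref{cubes}) and (\ref{Ir}). Finally, $K_{r,s}(y\,|\,y)=O(\log s)$.
\end{proof}

\begin{lemma}\label{upper}
Let $y\in\R^t$. If $\mdim(x:y)\le d$, then $\mdim(z:y)\le\min\{t,\varphi_{x,z}(d)\}$. If $\Mdim(x:y)\le d$, then $\Mdim(z:y)\le\min\{t,\Phi_{x,z}(d)\}$.
\end{lemma}

\begin{proof}
It suffices to treat $d>0$. By (\ref{Ir}), $\Mdim(z:y)\le t$ and $\mdim(z:y)\le\dim(z)$. Fix $D>0$, and consider pairs $r\le s$ with
\begin{equation}\label{pair}
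ds+K_{r,s}(z\,|\,x)\le Dr.
\end{equation}
Such pairs have $r\le s\le Dr/d$. By Observation \ref{basic}, along any sequence of them with $s\to\infty$ and $I_s(x:y)\le ds+o(s)$, we have $r\to\infty$ and $I_r(z:y)\le Dr+o(r)$.

Suppose that $\mdim(x:y)\le d$ and that $D$ exceeds the limit superior in $\varphi_{x,z}(d)$. Then every large $s$ belongs to a pair (\ref{pair}), and $I_s(x:y)\le ds+o(s)$ along some sequence. Hence $\mdim(z:y)\le D$.

Suppose that $\Mdim(x:y)\le d$ and $D>\Phi_{x,z}(d)$. Then every large $r$ either belongs to a pair (\ref{pair}) or satisfies $K_r(z)\le Dr$. In both cases $I_r(z:y)\le Dr+o(r)$, so $\Mdim(z:y)\le D$.
\end{proof}

For the lower mutual dimension we fingerprint $z$ at a constant rate.

\begin{lemma}\label{attainlower}
For $D=\min\{t,\varphi_{x,z}(d)\}$ there is a point $y\in[0,1]^t$ with $\mdim(x:y)\le d$ and $\mdim(z:y)\ge D$.
\end{lemma}

\begin{proof}
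Apply Lemma \ref{hash} with $L(u)=Du$ and $\sigma(u)=u$. Since $D\le\dim(z)$, we have $K_u(z)\ge Du-o(u)$, so (\ref{hashz}) gives $I_r(z:y)\ge Dr-o(r)$.

Let $\eta>0$. Since $D\le\varphi_{x,z}(d+\eta)$, there are infinitely many $s$ such that
\[
(D-\eta)u\le(d+\eta)s+K_{u,s}(z\,|\,x)\quad\text{for all }0\le u\le s.
\]
For these $s$, (\ref{hashx}) gives $I_s(x:y)\le(d+2\eta)s+o(s)$. As $\eta$ is arbitrary, $\mdim(x:y)\le d$.
\end{proof}

For the upper mutual dimension we fingerprint $z$ at a sparse set of precisions, and we store each fingerprint as late in $y$ as possible.

\begin{lemma}\label{attainupper}
For $D=\min\{t,\Phi_{x,z}(d)\}$ there is a point $y\in[0,1]^t$ with $\Mdim(x:y)\le d$ and $\Mdim(z:y)\ge D$.
\end{lemma}

\begin{proof}
If $D=0$, take $y=0$. Otherwise let $d_j=d+1/j$ and $D_j=Dj/(j+1)$ for $j\ge1$. Since $D_j<\Phi_{x,z}(d_j)$ and $D_j<t$, we can choose $r_1,r_2,\ldots$ with $\sqrt{r_{j+1}}>r_j>1$, with $(t-D_j)r_j\ge t\sqrt{r_j}$, and with
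\begin{equation}\label{rj}
D_jr_j\le K_{r_j}(z),\qquad D_jr_j\le d_js+K_{r_j,s}(z\,|\,x)\quad\text{for all }s\ge r_j.
\end{equation}
Let $\sigma(u)=r_j$ if $\sqrt{r_j}<u\le r_j$, and $\sigma(u)=u$ if there is no such $j$. Let
\[
\Lambda_j(u)=D_jr_j-t\max\{r_j-u,0\},\qquad L(u)=\max\{0,\Lambda_1(u),\Lambda_2(u),\ldots\}.
\]
We have $\Lambda_j(u)\le0$ for $u\le\sqrt{r_j}$, so the maximum exists and $L(0)=0$. Thus $L$ and $\sigma$ satisfy the hypotheses of Lemma \ref{hash}. Let $y$ be the point that it provides.

Consider (\ref{hashz}) at $r=r_j$. A term with $u>\sqrt{r_j}$ is at least $K_{r_j}(z)\ge D_jr_j$. A term with $u\le\sqrt{r_j}$ is at least $L(r_j)-L(u)\ge D_jr_j-t\sqrt{r_j}$. Hence $\Mdim(z:y)\ge D$.

Now consider a term of (\ref{hashx}) with $L(u)=\Lambda_j(u)>0$. We claim that it is at most $d_js$. This is clear if $d_j>t$, because $L(u)\le ts$, so let $d_j\le t$. Since $u>\sqrt{r_j}$, we have $\sigma(u)\ge r_j$, and the term is at most
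\[
\Lambda_j(s)-K_{r_j,s}(z\,|\,x).
\]
If $s\ge r_j$, this is at most $d_js$ by (\ref{rj}). If $s<r_j$, then $K_{r_j,s}(z\,|\,x)\ge K_{r_j,r_j}(z\,|\,x)\ge(D_j-d_j)r_j$, so it is at most $d_jr_j-t(r_j-s)\le d_js$. This proves the claim. Each $\Lambda_j$ is bounded above and $d_j\searrow d$, so the maximum in (\ref{hashx}) is at most $ds+o(s)$. Hence $\Mdim(x:y)\le d$.
\end{proof}

Theorem \ref{main} remains true when $x$ and $z$ are exchanged. The two resulting inequalities are the only constraints relating $\mdim(x:y)$ to $\mdim(z:y)$.

\begin{theorem}[joint range]\label{range}
If $t\ge n+k$, then
\[
\{(\mdim(x:y),\mdim(z:y))\mid y\in\R^t\}=\{(d,D)\in[0,\infty)^2\mid D\le\varphi_{x,z}(d),\ d\le\varphi_{z,x}(D)\}.
\]
The same holds with $\Mdim$ and $\Phi$ in place of $\mdim$ and $\varphi$.
\end{theorem}

\begin{proof}
The two proofs are identical, so we treat $\mdim$. Lemma \ref{upper} gives the inclusion $\subseteq$. Let $(d,D)$ belong to the right-hand side. Appending zero coordinates to $y$ changes nothing, so we may take $t=n+k$. By Theorem \ref{main} there are $y_1\in[0,1]^k$ and $y_2\in[0,1]^n$ with
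\[
\mdim(x:y_1)\le d\le\mdim(x:y_2),\qquad \mdim(z:y_2)\le D\le\mdim(z:y_1).
\]
Fix binary expansions of their coordinates. For $\theta=(\theta_1,\theta_2)\in[0,1]^2$, obtain $y(\theta)$ from $(y_1,y_2)$ as follows. In each block $(j-1)^2+1,\ldots,j^2$ of positions of each coordinate of $y_i$, keep the first $\lfloor\theta_i(2j-1)\rfloor$ digits and replace the rest by zeros.

Up to precision $r$, these cutoffs can be listed in $O(\sqrt r\log r)$ bits. Hence
\[
K_{r,r}(y(\theta)\,|\,y(\theta'))\le t\,|\theta-\theta'|\,r+o(r).
\]
By Observation \ref{basic}, the functions $F_1(\theta)=\mdim(z:y(\theta))-D$ and $F_2(\theta)=\mdim(x:y(\theta))-d$ are therefore continuous. If $\theta_1=0$, then $\Dim(y(\theta)\,|\,y_2)=0$, so the same observation gives $F_1(\theta)\le0$. If $\theta_1=1$, then $\Dim(y_1\,|\,y(\theta))=0$, so $F_1(\theta)\ge0$. Likewise $F_2\le0$ where $\theta_2=0$ and $F_2\ge0$ where $\theta_2=1$. The Poincar\'e--Miranda theorem \cite{Kulpa} says that two continuous functions on the square with these boundary signs have a common zero.
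\end{proof}

\section{Converse Data Processing Theorems}

We next identify the pairs of points, and hence the functions, that satisfy a linear data processing inequality with a given constant.

\begin{definition}
For $c\ge1$, the point $z$ is \emph{$c$-determined} by $x$ if
\[
K_{r,\lceil cr\rceil}(z\,|\,x)=o(r).
\]
\end{definition}

Thus $z$ is $1$-determined by $x$ exactly when $\Dim(z\,|\,x)=0$. The following is immediate from (\ref{lip}).

\begin{observation}\label{closed}
If $z$ is $c'$-determined by $x$ for every rational $c'>c$, then $z$ is $c$-determined by $x$.
\end{observation}

\begin{theorem}[optimal data processing constant]\label{constant}
Let $x\in\R^n$, $z\in\R^k$, $t\ge1$, and $c\ge1$.
\begin{enumerate}
\item $\Mdim(z:y)\le c\,\Mdim(x:y)$ for all $y\in\R^t$ if and only if $z$ is $c$-determined by $x$.
\item $\mdim(z:y)\le c\,\mdim(x:y)$ for all $y\in\R^t$ if and only if $z$ is $c$-determined by $x$ or $\dim(z)=0$.
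\end{enumerate}
\end{theorem}

\begin{proof}
If $z$ is $c$-determined by $x$, then the choice $s=\lceil cr\rceil$ shows that $\Phi_{x,z}(d)\le cd$, and the choice $r=\lfloor s/c\rfloor$ shows that $\varphi_{x,z}(d)\le cd$. If $\dim(z)=0$, then $\varphi_{x,z}=0$. So the conditions are sufficient, by Theorem \ref{main}.

Suppose that $z$ is not $c$-determined by $x$. By Observation \ref{closed} there are $c'>c$, $\ve>0$, and an infinite set $R\subseteq\N$ such that
\[
K_{r,\lceil c'r\rceil}(z\,|\,x)\ge\ve r\quad\text{for all }r\in R.
\]
Choose $d>0$ with $c'd\le\min\{t,\ve/c'\}$, and let $r\in R$. We have $K_r(z)\ge\ve r-O(1)$. For $s\le c'r$ we have $K_{r,s}(z\,|\,x)\ge\ve r$, and for $s>c'r$ we have $ds\ge c'dr$. Hence $\Phi_{x,z}(d)\ge c'd$. Theorem \ref{main} now gives $y\in\R^t$ with
\[
\Mdim(z:y)\ge c'd>cd\ge c\,\Mdim(x:y).
\]

If also $\dim(z)>0$, decrease $d$ so that $c'd\le\dim(z)$. Let $r\in R$ and $s=\lceil c'r\rceil$. For $1\le u\le r$ we have $ds/u\ge c'd$. For $r<u\le s$ we have $K_{u,s}(z\,|\,x)/u\ge\ve r/s\ge c'd-o(1)$. Hence $\varphi_{x,z}(d)\ge c'd$, and we conclude in the same way.
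\end{proof}

\begin{corollary}[data processing criterion]\label{iff}
For every function $f:\R^n\to\R^k$, the following are equivalent.
\begin{enumerate}
\item Both inequalities (\ref{dpi}) hold for all $x\in\R^n$, $t\ge1$, and $y\in\R^t$.
\item $\Mdim(f(x):y)\le\Mdim(x:y)$ for all $x\in\R^n$ and $y\in\R$.
\item $\Dim(f(x)\,|\,x)=0$ for all $x\in\R^n$.
\end{enumerate}
\end{corollary}

The Lipschitz and H\"older inequalities of \cite{CL} are special cases of Theorem \ref{constant}. Indeed, let $f$ be computable, let $0<\alpha\le1$, and suppose only that $|f(q)-f(x)|=O(|q-x|^\alpha)$ as $q$ tends to the one point $x$. Evaluating $f$ at a rational point of $x[\lceil r/\alpha\rceil]$ locates $f(x)$ to within $O(2^{-r})$, so $f(x)$ is $\frac1\alpha$-determined by $x$. Condition 3, however, requires neither computability nor continuity. For example, it holds for every function that changes each real only on a set of binary digits of density zero.

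\section{Data Processing and Classical Fractal Dimensions}

The purpose of this section is to prove the following geometric form of Theorem \ref{constant}.

\begin{theorem}[geometric data processing criterion]\label{geometric}
For every Borel function $f:\R^n\to\R^k$ and every $c\ge1$, the following are equivalent.
\begin{enumerate}
\item There is an oracle $A$ such that $\mdim^A(f(x):y)\le c\,\mdim^A(x:y)$ for all $x\in\R^n$, $t\ge1$, and $y\in\R^t$.
\item $\dim_Hf(E)\le c\,\dim_HE$ for every set $E\subseteq\R^n$.
\item $\dim_Hf(E)\le c\,\dim_HE$ for every compact set $E\subseteq\R^n$.
\end{enumerate}
The same equivalences hold with $\Mdim$ and $\dim_P$ in place of $\mdim$ and $\dim_H$.
\end{theorem}

The hard implication is from 3 to 1. Its proof turns points that defeat every oracle into a single compact set that $f$ expands. Fix $f$ and $c$, together with rationals $c'>c$ and $\ve>0$.

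\begin{definition}
Let $A\subseteq\N$.
\begin{enumerate}
\item A point $x$ is \emph{P-good} for $A$ if $\limsup_{r\to\infty}K^A_{r,\lceil c'r\rceil}(f(x)\,|\,x)/r\le\ve$.
\item A point $x$ is \emph{H-good} for $A$ if it is P-good for $A$ or $\dim^A(f(x))\le\ve$.
\item A set is \emph{P-negligible} (\emph{H-negligible}) if there is one oracle for which all of its points are P-good (H-good).
\end{enumerate}
\end{definition}

A point that is good for $A$ is good for every oracle that computes $A$, and countably many oracles can be joined into one. So each class of negligible sets is closed under subsets and countable unions.

Given countably many Borel subsets of a Polish space, there is a finer Polish topology in which all of them are clopen \cite[Section 13.A]{Kechris}. We fix such a topology $\tau$ on $\R^n$ for the cubes $Q\subseteq\R^n$ and the preimages $f^{-1}(P)$ of the cubes $P\subseteq\R^k$, and we fix a complete metric for $\tau$. In the next three lemmas and their proofs, open sets, closed sets, and diameters in $\R^n$ refer to this metric, while $\dim_H$ and $\dim_P$ remain Euclidean. Every $\tau$-compact set is compact in the usual sense.

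\begin{lemma}\label{packing}
If $\R^n$ is not P-negligible, then there is a compact set $E$ with $\dim_Pf(E)>c\,\dim_PE$.
\end{lemma}

\begin{proof}
The union of all P-negligible open sets is P-negligible, since $\tau$ has a countable base. Its complement $G$ is therefore nonempty and closed, and no nonempty relatively open set $U\subseteq G$ is P-negligible. For every such $U$ there are infinitely many $r$ with the following property:
\begin{quote}
($*$) for some $\lceil c'r\rceil$-cube $Q$, the set $f(U\cap Q)$ meets at least $2^{\ve r}$ $r$-cubes.
\end{quote}
Otherwise all points of $U$ would be P-good for an oracle that lists, for each large $r$ and each $Q$, the $r$-cubes that meet $f(U\cap Q)$.

We construct finite lists $\mathcal U_0,\mathcal U_1,\ldots$ of nonempty relatively open subsets of $G$, starting from $\mathcal U_0=(G)$ and $r_0=0$. Let $U$ be the first member of $\mathcal U_{j-1}$. Choose $r_j>r_{j-1}$ and $Q$ as in ($*$), with $2^{\ve r_j}\ge|\mathcal U_{j-1}|$, and let $s_j=\lceil c'r_j\rceil$. Form $\mathcal U_j$ in three steps.
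\begin{enumerate}
\item Remove $U$, and append to the end of the list $\lceil2^{\ve r_j}\rceil$ subsets of $U\cap Q$ that $f$ maps into distinct $r_j$-cubes. We say that $U$ is \emph{split}.
\item Shrink each of the other members so that it lies in a single $s_j$-cube.
\item Shrink all members further, so that each has diameter at most $2^{-j}$ and has its closure inside the member of $\mathcal U_{j-1}$ from which it came.
\end{enumerate}
The set $E=\bigcap_j\bigcup_{U\in\mathcal U_j}\overline U$ is closed and totally bounded, hence compact.

Let $j\ge1$ and $s_j<s\le s_{j+1}$. The descendants of each member of $\mathcal U_j$ lie in one $s_{j+1}$-cube. So the number of $s$-cubes that meet $E$ is at most $|\mathcal U_j|\le4\cdot2^{\ve r_j}\le4\cdot2^{\ve s/c'}$. Hence $\dim_PE\le\ve/c'$.

Now let $A$ be any oracle, and follow a line of descent from $G$. Every member eventually reaches the front of the list, so this line is split infinitely often. When it is split at stage $j$, pass to a child whose $r_j$-cube has $K^A$-complexity at least $\ve r_j-1$; one exists by counting. The line converges to a point $x\in E$ with $\Dim^A(f(x))\ge\ve$. By (\ref{pts}), $\dim_Pf(E)\ge\ve>c\,\ve/c'$.
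\end{proof}

For Hausdorff dimension the image must be large at every precision, and a different method is needed. Through the proof of Lemma \ref{hausdorff}, ``negligible'' means H-negligible, and we suppose that $\R^n$ is not negligible. Then there are $0$-cubes $Q_0\subseteq\R^n$ and $P_0\subseteq\R^k$ such that the closed set $S_0=Q_0\cap f^{-1}(P_0)$ is not negligible. The letters $Q$ and $P$ will denote subcubes of $Q_0$ and $P_0$. Fix $c''$ with $c<c''<c'$, and let
\[
b=\min\Big\{\frac\ve2,\ \frac{\ve^2}{3nc'}\Big\},\qquad a=\frac b{c''}.
\]

\begin{definition}
A family $\mathcal C$ of cubes $P$ \emph{essentially covers} $S\subseteq S_0$ if $S\setminus f^{-1}(\bigcup\mathcal C)$ is negligible. We write $\gamma(S)$ for the infimum of $\sum_{P\in\mathcal C}|P|^b$ over all such families.
\end{definition}

The function $\gamma$ is monotone, countably subadditive, at most $1$, and zero on negligible sets. Conversely, if $\gamma(S)=0$, then removing a negligible set from $S$ leaves a set whose image has Hausdorff dimension at most $b<\ve$, so $S$ is negligible by (\ref{pts}). In particular, $\gamma(S_0)>0$.

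For each $T\subseteq S_0$, the function $g(P)=\gamma(T\cap f^{-1}(P))$ satisfies
\begin{equation}\label{recursion}
g(P)=\min\Big\{|P|^b,\ \sum_{P'\text{ a child of }P}g(P')\Big\},
\end{equation}
because an essential cover either uses a cube containing $P$ or divides into essential covers for the children of $P$.

The next lemma says that nearly all the content of a set is carried by a small part of it. We find this part with a greedy rule of the kind that is customary in submodular maximization \cite{NWF}.

\begin{lemma}\label{greedy}
Let $S\subseteq S_0$, let $\mathcal W$ be a countable cover of $S$, and let $\lambda>0$ and $\beta<\gamma(S)$. There are finitely many pairs $(W,Q)$, with $W\in\mathcal W$, such that $\sum|Q|^a\le1/\lambda$ and the union $T$ of the sets $S\cap W\cap Q$ satisfies $\gamma(T)>\beta$.
\end{lemma}

\begin{proof}
Enumerate all pairs as $(W_i,Q_i)$, $i\ge1$, and let $X_i=S\cap W_i\cap Q_i$. Put $T_0=\emptyset$. If
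\[
\gamma(T_{i-1}\cup X_i)\ge\gamma(T_{i-1})+\lambda|Q_i|^a,
\]
accept the $i$th pair and let $T_i=T_{i-1}\cup X_i$. Otherwise let $T_i=T_{i-1}$. Since $\gamma\le1$, the accepted pairs satisfy $\sum|Q_i|^a\le1/\lambda$. Define
\[
g(P)=\lim_{i\to\infty}\gamma(T_i\cap f^{-1}(P)),\qquad w(P)=|P|^b-g(P)\ge0.
\]
The limit is nondecreasing, and $g$ satisfies (\ref{recursion}). It suffices to prove that $\gamma(S)\le g(P_0)$, for then $T=T_i$ works for large $i$.

Whether or not the $i$th pair is accepted, $\gamma(T_i\cup X_i)<\gamma(T_i)+\lambda|Q_i|^a$. Choose an essential cover $\mathcal C_i$ of $T_i\cup X_i$ with $\sum_{P\in\mathcal C_i}|P|^b<\gamma(T_i)+\lambda|Q_i|^a$. Subadditivity gives $\gamma(T_i)\le\sum_{P\in\mathcal C_i}g(P)$, so
\begin{equation}\label{slack}
\sum_{P\in\mathcal C_i}w(P)<\lambda|Q_i|^a.
\end{equation}

Call $P$ \emph{full} if $w(P)=0$, and \emph{free} if no cube containing $P$ (including $P$ itself) is full. By (\ref{recursion}) and induction on $u$,
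\begin{equation}\label{mass}
g(P_0)=\sum_{\substack{P\text{ free}\\ \text{of level }u}}g(P)+\sum_{\substack{P\text{ maximal full}\\ \text{of level}\le u}}|P|^b.
\end{equation}
So the maximal full cubes satisfy $\sum|P|^b\le g(P_0)$. It remains to show that they essentially cover $S$.

Let $Y$ be the union of the negligible sets $X_i\setminus f^{-1}(\bigcup\mathcal C_i)$. Let $A$ be an oracle that encodes the following finite lists.
\begin{enumerate}
\item For each $u$, the free $u$-cubes with $g(P)\ge2^{-bu-1}$. By (\ref{mass}) there are at most $2^{bu+1}$ of them.
\item For each pair $(W_i,Q_i)$ and all $u,m\in\N$, the $u$-cubes $P\in\mathcal C_i$ with $w(P)\ge2^{-m-bu}$. By (\ref{slack}) there are at most $\lambda2^{m+bu}$ of them.
\end{enumerate}
Let $x\in S\setminus Y$, and suppose that $z=f(x)$ lies in no full cube. We finish the proof by showing that $x$ is H-good for $A$. For this we may assume that $\dim^A(z)>\ve$.

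Every cube $z[u]$ is free. Since $\dim^A(z)>b$, only finitely many of these cubes appear in lists of the first kind. Hence $w(z[u])$ is always positive, and it exceeds $2^{-bu-1}$ for large $u$. So there is an $m$ with
\[
w(z[u])\ge2^{-m-bu}\quad\text{for all }u.
\]
Fix $W\in\mathcal W$ containing $x$. For each $s$, the pair $(W,x[s])$ is some $(W_i,Q_i)$. Since $x\in X_i\setminus Y$, we have $z[u]\in\mathcal C_i$ for some $u=u(s)$. By (\ref{slack}), $2^{-m-bu}<\lambda2^{-as}$, so
\begin{equation}\label{ulow}
u\ge s/c''-O(1).
\end{equation}
Moreover, $z[u]$ appears in a list of the second kind, so
\begin{equation}\label{ucond}
K^A_{u,s}(z\,|\,x)\le bu+O(\log u).
\end{equation}
For large $s$ it follows that $\ve u\le K^A_u(z)\le ns+bu+O(\log u)$. Since $b\le\ve/2$, this gives $u\le3ns/\ve$ for large $s$.

Finally, take $s=\lceil c'r\rceil$ with $r$ large. Since $c'>c''$, (\ref{ulow}) gives $u\ge r$. By (\ref{ucond}) and the choice of $b$,
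\[
K^A_{r,s}(z\,|\,x)\le\frac{3nb}{\ve}\,s+O(\log r)\le\ve r+O(\log r).\qedhere
\]
\end{proof}

We now pass to the limit as in the proof of Choquet's capacitability theorem \cite{Kechris}.

\begin{lemma}\label{hausdorff}
If $\R^n$ is not H-negligible, then there is a compact set $E$ with $\dim_Hf(E)>c\,\dim_HE$.
\end{lemma}

\begin{proof}
Let $\beta=\gamma(S_0)/2>0$. For $j=1,2,\ldots$, apply Lemma \ref{greedy} to $S_{j-1}$, with $\lambda=2^j$ and a countable cover by closed sets of diameter at most $2^{-j}$. This yields a closed set $S_j\subseteq S_{j-1}$ with $\gamma(S_j)>\beta$. It is a finite union of sets of diameter at most $2^{-j}$, and it is covered by cubes with $\sum|Q|^a\le2^{-j}$. Hence $E=\bigcap_jS_j$ is compact and $\dim_HE\le a$.

Let $\mathcal C$ be any family of cubes covering $f(E)$. The open set $V=f^{-1}(\bigcup\mathcal C)$ contains some $S_j$. Otherwise we could choose $x_j\in S_j\setminus V$ for every $j$; this sequence would be totally bounded, and a subsequence would converge to a point of $E\setminus V=\emptyset$. Therefore $\sum_{P\in\mathcal C}|P|^b\ge\gamma(S_j)>\beta$. As $\mathcal C$ is arbitrary, $\dim_Hf(E)\ge b=c''a>ca$.
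\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
Suppose that 1 holds for $\mdim$ with oracle $A$, and let $E\neq\emptyset$. Choose an oracle $A'$ that computes $A$ and attains the minimum for $E$ in (\ref{pts}). By Theorem \ref{constant} relative to $A$, each $x$ satisfies $\dim^A(f(x))=0$ or
\[
K^{A'}_r(f(x))\le K^{A'}_{\lceil cr\rceil}(x)+o(r).
\]
In both cases $\dim^{A'}(f(x))\le c\,\dim^{A'}(x)$, so 2 follows from (\ref{pts}). If 1 holds for $\Mdim$, then the displayed inequality holds for every $x$, and the same argument applies to $\Dim$ and $\dim_P$. Clearly 2 implies 3.

Suppose that 3 holds for $\dim_H$. By Lemma \ref{hausdorff}, $\R^n$ is H-negligible for all rationals $c'>c$ and $\ve>0$. Let $A$ be the join of the witnessing oracles. If $\dim^A(f(x))>0$, then $x$ is P-good for $A$ for every $c'$ and every small $\ve$. By Observation \ref{closed}, $f(x)$ is then $c$-determined by $x$ relative to $A$. So 1 follows from Theorem \ref{constant}. If 3 holds for $\dim_P$, then Lemma \ref{packing} shows in the same way that $f(x)$ is $c$-determined by $x$ relative to one oracle for every $x$, and Theorem \ref{constant} again gives 1.
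\end{proof}

One might hope to drop the oracle from Theorem \ref{geometric} when $f$ is computable. This fails badly.

\begin{theorem}\label{example}
There are a computable function $f:\R\to\R^2$ and a point $\omega\in\R$ such that $f$ is locally Lipschitz on $\R\setminus\{\omega\}$, and hence does not increase the Hausdorff or packing dimension of any set, but for every $c\ge1$ there are $y,y'\in\R$ with
\[
\mdim(f(\omega):y)>c\,\mdim(\omega:y),\qquad \Mdim(f(\omega):y')>c\,\Mdim(\omega:y').
\]
\end{theorem}

\begin{proof}
Let $\omega\in(0,1)$ be a random real that is the limit of a computable sequence $(q_i)$ of rationals in $(0,1)$, such as Chaitin's $\Omega$ \cite{LV}. Thus $K(\omega[r])\ge r-O(1)$. Computably enumerate, without repetition, the cubes $J_1,J_2,\ldots\subseteq[0,1)$ that contain some $q_i$ whose index $i$ is at least their level. These intervals shrink to $\omega$ as $j\to\infty$. Every interval $\omega[r]$ is among them, so $\omega\in J_j$ for infinitely many $j$.

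Let $N_0=1$. For $j\ge1$, let $r_j$ be the larger of $2N_{j-1}$ and the level of $J_j$, and let $N_j=(j+2)r_j$. Define
\[
h_j(x)=\begin{cases}2^{-r_j}\dist(2^{N_j}x,\Z)&\text{if }x\in J_j,\\0&\text{otherwise.}\end{cases}
\]
The functions $h_j$ are uniformly computable, and $h_j$ is Lipschitz with constant $2^{N_j-r_j}$. So $h=\sum_jh_j$ and $f(x)=(x,h(x))$ are computable. Near any point other than $\omega$ the sum is finite, so $f$ is locally Lipschitz there.

Suppose that $\omega\in J_j$. The sum $\sum_{i<j}h_i$ has Lipschitz constant at most $2^{r_j}$, so $\omega[N_j]$ determines its value at $\omega$ to within $2^{-2r_j}$. Also $\sum_{i>j}h_i\le2^{-2r_j}$. Hence $j$, $\omega[N_j]$, and $f(\omega)[2r_j]$ determine $\dist(2^{N_j}\omega,\Z)$ to within $O(2^{-r_j})$, and with $O(1)$ more bits they determine $\omega[N_j+r_j]$. Since $\log N_j=O(\log r_j)$, the randomness of $\omega$ gives
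\[
K_{2r_j,N_j}(f(\omega)\,|\,\omega)\ge r_j-O(\log r_j).
\]
As $N_j/r_j\to\infty$, the point $f(\omega)$ is not $c$-determined by $\omega$ for any $c$. Since $\dim(f(\omega))\ge1$, both parts of Theorem \ref{constant} apply.
\end{proof}

\begin{remark}
The Borel hypothesis in Theorem \ref{geometric} cannot simply be deleted either. Assume the continuum hypothesis, and list all oracles as $A_\xi$, $\xi<\omega_1$. As in the construction of a Sierpi\'nski set, choose distinct reals $x_\xi$, each random relative to every $A_\eta$ with $\eta\le\xi$. Let $f(x_\xi)$ be a real that is random relative to $A_\xi$ and $x_\xi$ together, and let $f=0$ elsewhere. By (\ref{pts}), a set of Hausdorff dimension less than $1$ contains only countably many $x_\xi$, so its image is countable. Thus condition 2 holds with $c=1$ for both dimensions. By Theorem \ref{constant}, condition 1 fails for $A_\xi$ at the point $x_\xi$.
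\end{remark}

\section{Data Processing Applications}

The first application mentions no algorithms.

\begin{corollary}
Let $f:\R^n\to\R^k$ be Borel and $c\ge1$. If $\dim_Pf(E)\le c\,\dim_PE$ for every compact set $E$, then $\dim_Hf(E)\le c\,\dim_HE$ for every set $E$.
\end{corollary}

\begin{proof}
By Theorem \ref{constant}, the inequality for $\Mdim^A$ implies the one for $\mdim^A$. Now apply both parts of Theorem \ref{geometric}.
\end{proof}

Computable bi-Lipschitz functions preserve mutual dimensions \cite[Corollary 8.3]{CL}. Applying Theorem \ref{constant} in both directions gives the exact condition.

\begin{corollary}[preservation criterion]
Two points $x$ and $z$ have the same lower and upper mutual dimensions with every point $y$ if and only if $\Dim(z\,|\,x)=\Dim(x\,|\,z)=0$.
\end{corollary}

When both arguments are processed by computable H\"older functions with exponents $\alpha$ and $\beta$, \cite[Corollary 8.4]{CL} gives the constant $1/(\alpha\beta)$. The two losses need not be multiplied.

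\begin{corollary}
If $z$ is $c$-determined by $x$ and $w$ is $c$-determined by $y$, then $\mdim(z:w)\le c\,\mdim(x:y)$ and $\Mdim(z:w)\le c\,\Mdim(x:y)$. In particular, these hold with $c=1/\min\{\alpha,\beta\}$ when $z=f(x)$ and $w=g(y)$ for computable H\"older functions $f$ and $g$ with exponents $\alpha$ and $\beta$.
\end{corollary}

\begin{proof}
Use Observation \ref{basic}, with $r=\lfloor s/c\rfloor$ for $\mdim$ and with $s=\lceil cr\rceil$ for $\Mdim$.
\end{proof}

Our last application uses the nonlinear form of Theorem \ref{main}. A continuous function in the Sobolev space $W^{1,p}_{\mathrm{loc}}$, where $p>n$, is locally H\"older with exponent $1-n/p$. The H\"older inequality of \cite{CL} thus lets it raise a mutual dimension $d$ to at most $pd/(p-n)$. We improve this to the bound known for the Hausdorff dimensions of images \cite{GV,Kaufman}, using the same count of cubes.

\begin{theorem}[Sobolev data processing inequality]
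Let $n<p<\infty$ and $\psi(d)=pd/(p-n+d)$. If $f\in W^{1,p}_{\mathrm{loc}}(\R^n;\R^k)$ is computable, then, for all $x$ and $y$,
\[
\mdim(f(x):y)\le\psi(\mdim(x:y)),\qquad \Mdim(f(x):y)\le\psi(\Mdim(x:y)).
\]
\end{theorem}

\begin{proof}
Let $z=f(x)$, and call $(r,s)$ \emph{wide} if $\diam f(x[s])>2^{-r}$. If $(r,s)$ is not wide, then evaluating $f$ at a rational point of $x[s]$ shows that $K_{r,s}(z\,|\,x)=O(\log(r+s))$.

Morrey's inequality states that $\diam f(Q)\le C|Q|^{1-n/p}\|\nabla f\|_{L^p(Q)}$ for every cube $Q$. Summing $p$th powers, the number of $s$-cubes $Q\subseteq x[0]$ with $\diam f(Q)>2^{-r}$ is $O(2^{pr-(p-n)s})$. These cubes can be enumerated from $r$ and $s$. So if $(r,s)$ is wide, then $s=O(r+1)$ and
\[
K_s(x)\le pr-(p-n)s+O(\log r).
\]
In that case let $s'\ge s$ be the largest number for which $(r,s')$ is wide. Since $(r,s'+1)$ is not wide,
\[
K_r(z)\le K_{s'+1}(x)+O(\log r)\le pr-(p-n)s+O(\log r).
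\]

Now let $0<d\le n$ and $c=p/(p-n+d)\ge1$. Then $cd=\psi(d)=p-(p-n)c$. We have shown that, whenever $s\ge cr$,
\[
K_{r,s}(z\,|\,x)=O(\log s)\quad\text{or}\quad K_r(z)\le\psi(d)\,r+O(\log r).
\]
Taking $s=\lceil cr\rceil$ gives $\Phi_{x,z}(d)\le\psi(d)$. Next take $r=\lfloor s/c\rfloor$. If the second alternative holds for infinitely many $s$, then $\dim(z)\le\psi(d)$. Otherwise the limit superior in $\varphi_{x,z}(d)$ is at most $cd$. Either way $\varphi_{x,z}(d)\le\psi(d)$. Both bounds extend to $d=0$ by taking limits, and Theorem \ref{main} completes the proof.
\end{proof}

\section{Conclusion}

The two processing functions record exactly how much mutual dimension can be gained in passing from one point to another, and their linear bounds for Borel functions are governed by classical Hausdorff and packing dimensions. We have left one question open. Theorem \ref{main} gives the extreme values for every $t$, but Theorem \ref{range} describes the whole joint range only for $t\ge n+k$. For smaller $t$ the point $y$ must economize by storing information common to $x$ and $z$ only once, and we do not know what the range is then.

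\begin{thebibliography}{99}

\bibitem{Case} A. Case. Bounded Turing reductions and data processing inequalities for sequences. \emph{Theory of Computing Systems} 62, 2018. arXiv:1608.04764.

\bibitem{CL} A. Case and J. H. Lutz. Mutual dimension. \emph{ACM Transactions on Computation Theory} 7(3), article 12, 2015. arXiv:1410.4135.

\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a. Hausdorff dimension and quasiconformal mappings. \emph{Journal of the London Mathematical Society} (2) 6:504--512, 1973.

\bibitem{Kaufman} R. Kaufman. Sobolev spaces, dimension, and random series. \emph{Proceedings of the American Mathematical Society} 128:427--431, 2000.

\bibitem{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kulpa} W. Kulpa. The Poincar\'e--Miranda theorem. \emph{American Mathematical Monthly} 104:545--550, 1997.

\bibitem{LV} M. Li and P. Vit\'anyi. \emph{An Introduction to Kolmogorov Complexity and Its Applications}. Springer, third edition, 2008.

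\bibitem{LL} J. H. Lutz and N. Lutz. Algorithmic information, plane Kakeya sets, and conditional dimension. \emph{ACM Transactions on Computation Theory} 10(2), article 7, 2018. arXiv:1511.00442.

\bibitem{LM} J. H. Lutz and E. Mayordomo. Algorithmic fractal dimensions in geometric measure theory. arXiv:2007.14346, 2020.

\bibitem{LS} N. Lutz and D. M. Stull. Bounding the dimension of points on a line. \emph{Information and Computation} 275, 2020. arXiv:1612.00143.

\bibitem{MSFM} A. Makhdoumi, S. Salamatian, N. Fawaz, and M. M\'edard. From the information bottleneck to the privacy funnel. In \emph{IEEE Information Theory Workshop}, 2014.

\bibitem{Muchnik} An. A. Muchnik. Conditional complexity and codes. \emph{Theoretical Computer Science} 271:97--109, 2002.

\bibitem{MRS} D. Musatov, A. Romashchenko, and A. Shen. Variations on Muchnik's conditional complexity theorem. \emph{Theory of Computing Systems} 49:227--245, 2011. arXiv:0904.3116.

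\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey, and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Mathematical Programming} 14:265--294, 1978.

\bibitem{PWY} A. Pauly, L. Westrick, and L. Yu. Luzin's (N) and randomness reflection. arXiv:2006.07517, 2020.

\bibitem{PW} Y. Polyanskiy and Y. Wu. Dissipation of information in channels with input constraints. \emph{IEEE Transactions on Information Theory} 62:35--55, 2016.

\end{thebibliography}
\end{document}
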